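\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.4cm]{geometry}
\usepackage{cite}

\begin{document}

\begin{center}
{\bf\large A BORG-TYPE THEOREM FOR STURM--LIOUVILLE-TYPE OPERATORS\\ WITH ARBITRARY CONSTANT DELAYS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The two classical spectra are known to determine the potential in the expression
$-y''(x)+q(x)y(x-a)$ on $(0,\pi)$ for $a\ge2\pi/5,$ and to fail to do so for every smaller positive delay.
With several delays, no number of two-point spectra of one equation is enough in general, and the available
uniqueness theorems use several different equations and large delays. This raises the question whether
finitely many spectra of a single equation can determine its potentials {\it for all values of the delays}.
We answer it affirmatively. For any $m$ distinct delays, one of which may be zero, arbitrary complex-valued
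square-integrable potentials are determined by $m+1$ spectra: one with the Dirichlet condition at $\pi,$ and
$m$ with a vanishing moment of the solution. In particular, for one delay two spectra suffice, as in Borg's
theorem, and we show that neither of them can be dropped. We also obtain a globally convergent reconstruction
and a Lipschitz stability estimate on every ball. For one delay, the stability constant does not depend on
the delay.

{\it Key words:} Sturm--Liouville operator with delays, functional-differential operator, inverse spectral
problem, integral boundary condition, uniqueness, uniform stability

{\it 2010 Mathematics Subject Classification:} 34A55 34K29
\\

{\large\bf 1. Introduction}
\\

An inverse spectral problem asks how much of an operator can be read off from eigenvalues. The model answer
is the theorem of Borg \cite{B}: the potential of the equation $-y''+q(x)y=\lambda y$ is determined by the two
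spectra corresponding to the conditions
\begin{equation}\label{two}
y^{(\nu)}(0)=y^{(j)}(\pi)=0,\quad j=0,1,
\end{equation}
where $\nu\in\{0,1\}$ is fixed. The classical theory that grew out of this result is presented in \cite{FY01}.

Much work has been spent on carrying Borg's theorem over to equations with retarded argument,
\begin{equation}\label{1}
-y''(x)+\sum_{j=1}^m q_j(x)y(x-a_j)=\lambda y(x),\quad 0<x<\pi.
\end{equation}
Here $0\le a_1<\ldots<a_m<\pi,$ and the potentials $q_j\in L_2(0,\pi)$ are complex-valued and vanish on
$(0,a_j).$ We write $q=(q_1,\ldots,q_m),$ and $a=a_1$ if $m=1.$

For $m=1,$ the two spectra of (\ref{1}), (\ref{two}) determine the potential if $a\ge\pi/2$ (see \cite{BY19})
and, more generally, if $a\ge2\pi/5$ \cite{BoY18,PVV19}. For any delay, they distinguish the zero potential
from all others \cite{FY12}. However, Djuri\'c and Buterin \cite{DB1,DB2,DB3} showed that uniqueness fails for
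{\it each} $a\in(0,2\pi/5).$ For $m\ge2,$ Buterin, Malyugina and Shieh \cite[Appendix~B]{BMS} observed that
even arbitrarily many two-point spectra of equation (\ref{1}) do not, in general, separate its potentials. The
known remedy is to use $2m$ spectra of $m$ {\it different} equations composed from (\ref{1}). It has been
carried out for two large delays, see \cite{VPVC} and the survey in \cite{VDV}, where delays below $\pi/3$ are
named as a subject for further research. Translations of the argument are also covered by the recent paper
\cite{Pol}, under smallness and non-degeneracy assumptions.

To our knowledge, it has thus remained open, already for $m=1,$ whether some fixed finite family of spectra of
equation (\ref{1}) determines arbitrary potentials for arbitrary delays.

Fix $\nu\in\{0,1\}.$ For $k=\overline{0,m},$ let ${\cal L}_k(q)$ be the boundary value problem for equation
(\ref{1}) with the conditions $y^{(\nu)}(0)=U_k(y)=0,$ where
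\begin{equation}\label{2}
U_0(y)=y(\pi),\qquad U_k(y)=\int\limits_0^\pi x^{k-1}y(x)\,dx,\quad k\ge1,
\end{equation}
and let $\{\lambda_{n,k}\}_{n\ge1}$ be its spectrum. These conditions do not depend on the delays. For
equations without delay, inverse problems with integral conditions were studied by Yurko and Yang \cite{YY}.

\medskip
{\bf Inverse Problem 1.} From the spectra $\{\lambda_{n,k}\}_{n\ge1},$ $k=\overline{0,m},$ recover
$q_1,\ldots,q_m.$

\medskip
We prove that this problem has at most one solution, whatever the delays and however large the potentials.
Thus, for one delay, Borg's theorem is restored for all $a$ by replacing the condition $y'(\pi)=0$ with
$\int_0^\pi y\,dx=0.$ Since $a_1=0$ is allowed, three spectra determine both coefficients of
$-y''(x)+p(x)y(x)+q(x)y(x-a).$ We also recover unknown delays, give a reconstruction procedure, and prove
stability that is uniform on balls, as was done for the classical problem in \cite{SS}. For $m=1,$ we show that
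both spectra are needed. We do not claim that the number $m+1$ is minimal when $m\ge2.$

The characteristic functions depend on $q$ polynomially or even transcendentally, and the degree is unbounded
as $a_1\to0.$ We therefore do not expand them. Instead, we pair the equation with a solution of an
inhomogeneous adjoint equation that stays bounded in a half-plane of the spectral parameter. The remainder is
then absorbed by an exponential weight. This use of weights, together with a non-vanishing source, is in the
spirit of the method of Bukhgeim and Klibanov \cite{BK}. The idea of turning such a weighted estimate into a
convergent iteration is taken from \cite{BBE}.

The plan of the paper is the following. Section~2 introduces the direct and adjoint solutions and derives an
identity for the characteristic functions. Section~3 contains the main results.
\\

{\large\bf 2. Direct and adjoint solutions. The characteristic functions}
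\\

Put $b_j=\pi-a_j$ and $\phi_k(x)=x^{k-1}.$ Extend $q_j$ by zero outside $(a_j,\pi),$ and denote
$$
Vy(x)=\sum_{j=1}^m q_j(x)y(x-a_j),\qquad V^*y(x)=\sum_{j=1}^m q_j(x+a_j)y(x+a_j),
$$
so that $\int_0^\pi zVy\,dx=\int_0^\pi yV^*z\,dx.$ Let ${\cal B}_R$ be the set of all $q$ with
$\|q\|^2:=\sum_j\|q_j\|_{L_2}^2\le R^2.$ On ${\cal B}_R,$ the function $p=\sum_j|q_j|$ obeys
$\|p\|_{L_1}\le\sqrt{\pi m}\,R.$ In this section, $q\in{\cal B}_R,$ and all constants depend only on $m$ and
$R.$ We write $\lambda=-\kappa^2$ and $\kappa=\sigma+i\tau.$

Let $\varphi(x,\lambda)$ solve (\ref{1}) with $\varphi^{(\nu)}(0,\lambda)=0$ and
$\varphi^{(1-\nu)}(0,\lambda)=1,$ where derivatives are taken in $x.$ The eigenvalues of ${\cal L}_k(q)$ are the
zeros of the entire {\it characteristic function} $\Delta_k(\lambda)=U_k(\varphi(\cdot,\lambda)),$ and they are
counted with their multiplicities as zeros. It is convenient to normalize as follows:
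$$
Y(x,\kappa)=2\kappa^{1-\nu}\varphi(x,-\kappa^2),\qquad Y_0(x,\kappa)=e^{\kappa x}-(-1)^\nu e^{-\kappa x},
$$
$$
d_0(\kappa)=U_0(Y),\qquad d_k(\kappa)=\pi^{1-k}\kappa\,U_k(Y),\quad k\ge1.
$$
Each $d_k(\kappa)$ equals $\Delta_k(-\kappa^2)$ times a known monomial in $\kappa.$

\medskip
{\bf Lemma 1. }{\it For $\sigma\ge0$ and $|\kappa|\ge1,$ we have
\begin{equation}\label{est}
|Y(x,\kappa)-Y_0(x,\kappa)|\le C\frac{e^{\sigma x}}{|\kappa|},\qquad
|d_k(\kappa)-e^{\kappa\pi}|\le C\Big(1+\frac{e^{\sigma\pi}}{|\kappa|}\Big),\quad k=\overline{0,m}.
\end{equation}}

{\it Proof.} The function $Y$ satisfies the Volterra equation
\begin{equation}\label{volt}
Y(x,\kappa)=Y_0(x,\kappa)+\int\limits_0^x\frac{\sinh\kappa(x-t)}\kappa\,VY(t,\kappa)\,dt.
\end{equation}
Put $M(x)=\max_{t\le x}|Y(t,\kappa)|e^{-\sigma t}.$ Since $a_j\ge0,$ we have
$|VY(t,\kappa)|\le p(t)M(t)e^{\sigma t}.$ Hence $M(x)\le2+\int_0^x pM\,dt,$ and Gronwall's inequality gives
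$M\le C.$ Substituting this into (\ref{volt}), we get the first estimate, and with it the second one for
$k=0.$

Let $k\ge1.$ Integration by parts gives
$$
\Big|\int\limits_t^\pi\phi_k(x)\sinh\kappa(x-t)\,dx\Big|\le C\frac{e^{\sigma(\pi-t)}}{|\kappa|},\qquad
\kappa U_k(Y_0)=\pi^{k-1}e^{\kappa\pi}+O\Big(1+\frac{e^{\sigma\pi}}{|\kappa|}\Big).
$$
By the first relation and (\ref{volt}), $|\kappa U_k(Y-Y_0)|\le Ce^{\sigma\pi}/|\kappa|,$ which completes the
proof. $\hfill\Box$

\medskip
{\bf Corollary 1. }{\it Each problem ${\cal L}_k(q)$ has infinitely many eigenvalues, and they determine
$\Delta_k$ and $d_k.$ Write $\lambda_{n,k}=-z_n^2$ with ${\rm Re}\,z_n\ge0.$ There is $\sigma_1\ge1$ such that
\begin{equation}\label{zeros}
{\rm Re}\,z_n\le\sigma_1,\qquad \#\{n:|{\rm Im}\,z_n-\tau|\le1\}\le C\quad\mbox{for all }\tau\in{\mathbb R}.
\end{equation}}

{\it Proof.} The entire function $d_k$ is even or odd. By (\ref{est}) and the maximum principle,
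$|d_k(\kappa)|\le Ce^{\pi|\sigma|}$ for all $\kappa.$ Moreover, $|d_k(\kappa)|\ge e^{\pi\sigma}/2$ for
$\sigma\ge\sigma_1$ if $\sigma_1$ is large enough. So $\Delta_k$ has order $1/2,$ and Hadamard's theorem gives
$$
\Delta_k(\lambda)=c\,\lambda^s\prod_{\lambda_{n,k}\ne0}\Big(1-\frac\lambda{\lambda_{n,k}}\Big)
$$
with infinitely many factors. The constant $c$ is found from the relation $d_k(\kappa)e^{-\kappa\pi}\to1$ as
$\kappa\to+\infty.$ The first inequality in (\ref{zeros}) follows from the lower bound for $d_k.$ The second
one follows from Jensen's formula for $d_k$ in the disc $|\kappa-\sigma_1-i\tau|\le2\sigma_1+2.$ $\hfill\Box$

\medskip
We turn to the adjoint solutions. For $k=\overline{1,m},$ consider the integral equation
\begin{equation}\label{adj}
\Phi_k(x,\kappa)=\Phi_k^0(x,\kappa)+\int\limits_0^\pi G(x,t,\kappa)\big(\phi_k''(t)-V^*\Phi_k(t,\kappa)\big)\,dt,
\quad 0\le x\le\pi,
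\end{equation}
where
$$
\Phi_k^0(x,\kappa)=\phi_k(x)-\phi_k(\pi)e^{-\kappa(\pi-x)},\qquad
G(x,t,\kappa)=\frac{e^{-\kappa|x-t|}-e^{-\kappa(2\pi-x-t)}}{2\kappa}.
$$
Along with $q,$ we take another vector $\tilde q\in{\cal B}_R$ with the same delays, and mark the objects
related to it by a tilde. We also put $Sq=(q_j(\cdot+a_j))_{j=1}^m\in L_2(0,\pi)^m.$

\medskip
{\bf Lemma 2. }{\it There is $\sigma_2\ge1$ such that, for $\sigma\ge\sigma_2,$ equation (\ref{adj}) has a
unique continuous solution, and
\begin{equation}\label{phi}
|\Phi_k(x,\kappa)-\Phi_k^0(x,\kappa)|\le\frac C{|\kappa|},\qquad |\Phi_k'(\pi,\kappa)|\le C|\kappa|.
\end{equation}
Moreover, the functions
\begin{equation}\label{D}
D_k(\kappa):=\pi^{k-1}\kappa\big(\tilde d_k(\kappa)-d_k(\kappa)\big)
+\tilde\Phi_k'(\pi,\kappa)\big(\tilde d_0(\kappa)-d_0(\kappa)\big),\quad k=\overline{1,m},
\end{equation}
have the representation
\begin{equation}\label{id}
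D_k(\kappa)=\sum_{j=1}^m\int\limits_0^{b_j}g_j(\xi)Y(\xi,\kappa)\tilde\Phi_k(\xi+a_j,\kappa)\,d\xi,\qquad
g=S(q-\tilde q).
\end{equation}}

{\it Proof.} We have $|G|\le1/|\kappa|,$ $|\Phi_k^0|\le C$ and $\|V^*y\|_{L_1}\le\|p\|_{L_1}\max|y|.$ So, for
$\sigma\ge\sigma_2:=1+2\sqrt{\pi m}\,R,$ the integral operator in (\ref{adj}) has norm at most $1/2$ in
$C[0,\pi].$ This gives the unique solvability and the first estimate in (\ref{phi}). The second one follows
from $G'_x(\pi,t,\kappa)=-e^{-\kappa(\pi-t)}.$ Differentiating (\ref{adj}), we see that
$\Phi_k\in W_2^2[0,\pi]$ and
\begin{equation}\label{adj2}
-\Phi_k''+\kappa^2\Phi_k+V^*\Phi_k=\kappa^2\phi_k,\qquad \Phi_k(\pi,\kappa)=0.
\end{equation}
The function $u=Y-\tilde Y$ satisfies
$$
-u''+\kappa^2u+\tilde Vu=-(V-\tilde V)Y,\qquad u(0)=u'(0)=0.
$$
Multiply this equation by $\tilde\Phi_k,$ integrate by parts twice, and use (\ref{adj2}) for $\tilde q.$ We get
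$$
\tilde\Phi_k'(\pi,\kappa)u(\pi)+\kappa^2U_k(u)=-\int\limits_0^\pi\tilde\Phi_k\,(V-\tilde V)Y\,dx.
$$
The left-hand side equals $-D_k(\kappa).$ Substituting $x=\xi+a_j$ in the $j$-th term on the right, we obtain
(\ref{id}). $\hfill\Box$
\\

{\large\bf 3. The main results}
\\

By Corollary~1, the vector $D=(D_1,\ldots,D_m)$ in (\ref{D}) can be computed from the spectra of $q$ and from
$\tilde q.$ In this section, we show that $D$ yields $q-\tilde q$ up to a relative error of at most $1/2$ in a
suitable norm. From now on, constants may also depend on $\delta=\min_j(a_{j+1}-a_j).$ For $m=1,$ we put
$\delta=1.$

\medskip
{\bf Remark 1.} The two kinds of spectra play different roles. The moment conditions provide the sources
$\phi_k$ in (\ref{adj2}). The Dirichlet spectrum lets us leave $\Phi_k'(\pi,\kappa)$ free, and this freedom is
spent on keeping $\Phi_k$ bounded. With two-point conditions only, the adjoint equation is homogeneous, and no
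solution close to a non-zero function of $x$ alone is available.

\medskip
For $\sigma>0,$ we equip $L_2(0,\pi)$ and $L_2(0,\pi)^m$ with the Hilbert norm
$\|g\|_\sigma=\|e^{\sigma t}g(t)\|_{L_2}.$ For a bounded measurable function $F$ on the line
${\rm Re}\,\kappa=\sigma,$ put
$$
{\cal P}F(t)=\frac1{2\pi}\int\limits_{-\infty}^\infty F(\sigma+i\tau)e^{-(\sigma+i\tau)t}\,d\tau,\quad 0<t<\pi,
$$
in the sense of distributions on $(0,\pi).$ If $F(\kappa)=\int e^{\kappa t}\,d\mu(t)$ with a compactly supported
finite measure $\mu,$ then ${\cal P}F$ is the restriction of $\mu$ to $(0,\pi).$ If $F$ is square-integrable on
the line, then Plancherel's theorem gives
\begin{equation}\label{pl}
\|{\cal P}F\|_\sigma\le\|F(\sigma+i\,\cdot\,)\|_{L_2({\mathbb R})}.
\end{equation}
Further, introduce the matrix $W(t)=\big[(t+a_j)^{k-1}\big]_{k,j=1}^m$ and the operator
$Tg=(T_jg_j)_{j=1}^m,$ where
$$
T_jf(t)=\frac12f\Big(\frac{t+b_j}2\Big),\quad 0<t<b_j,\qquad T_jf(t)=0,\quad b_j<t<\pi.
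$$
The Vandermonde determinant $\det W(t)=\prod_{i<j}(a_j-a_i)$ is constant, so $|W^{-1}(t)|\le C$ on $[0,\pi].$
The substitution $t=2\xi-b_j$ gives, for $l=0,1,$
$$
\|(b_j-t)^l\,T_jf\|_\sigma^2=\frac12\int\limits_{b_j/2}^{b_j}\big(2(b_j-\xi)\big)^{2l}e^{-2\sigma(b_j-\xi)}
e^{2\sigma\xi}|f(\xi)|^2\,d\xi.
$$
Therefore,
\begin{equation}\label{T}
\|T_jf\|_\sigma\le\frac{\|f\|_\sigma}{\sqrt2},\qquad \|(b_j-t)T_jf\|_\sigma\le\frac{\|f\|_\sigma}\sigma.
\end{equation}
In particular, $\|(I-T)^{-1}\|_\sigma\le4$ for all $\sigma>0.$ We put ${\cal R}=(I-T)^{-1}W^{-1}{\cal P}.$

\medskip
{\bf Lemma 3. }{\it There is $\sigma\ge\max\{\sigma_1+1,\sigma_2\},$ depending only on $m,$ $R$ and $\delta,$
such that, for all $q,\tilde q\in{\cal B}_R,$ we have ${\cal P}D\in L_2(0,\pi)^m$ and
\begin{equation}\label{key}
\|{\cal R}D-g\|_\sigma\le\frac12\|g\|_\sigma,\qquad g=S(q-\tilde q).
\end{equation}}

{\it Proof.} Let $\sigma\ge\sigma_2.$ Constants in this proof do not depend on $\sigma.$ By (\ref{est}),
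(\ref{phi}) and (\ref{id}),
\begin{equation}\label{main}
D_k(\kappa)=\sum_{j=1}^m\int\limits_0^{b_j}g_j(\xi)\big(e^{\kappa\xi}-(-1)^\nu e^{-\kappa\xi}\big)
\big(\phi_k(\xi+a_j)-\phi_k(\pi)e^{-\kappa(b_j-\xi)}\big)\,d\xi+r_k(\kappa),
\end{equation}
where
$$
|r_k(\kappa)|\le\frac C{|\kappa|}\sum_{j=1}^m\int\limits_0^{b_j}|g_j(\xi)|e^{\sigma\xi}\,d\xi
\le\frac C{|\kappa|}\|g\|_\sigma.
$$
Since $\int_{\mathbb R}|\sigma+i\tau|^{-2}d\tau=\pi/\sigma,$ estimate (\ref{pl}) yields
$\|{\cal P}r_k\|_\sigma\le C\sigma^{-1/2}\|g\|_\sigma.$

After opening the brackets in (\ref{main}), we meet the exponentials $e^{\kappa t}$ with $t=\xi,$
$t=2\xi-b_j,$ $t=-\xi$ and $t=-b_j.$ The last two produce measures supported in $(-\infty,0],$ and ${\cal P}$
annihilates them. Hence,
$$
{\cal P}D_k(t)=\sum_{j=1}^m\big(\phi_k(t+a_j)g_j(t)-\phi_k(\pi)T_jg_j(t)\big)+{\cal P}r_k(t).
$$
In other words, ${\cal P}D=W(I-T)g+E,$ where
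$$
E_k(t)=\sum_{j=1}^m\big(\phi_k(t+a_j)-\phi_k(\pi)\big)T_jg_j(t)+{\cal P}r_k(t).
$$
For $t<b_j,$ we have $|\phi_k(t+a_j)-\phi_k(\pi)|\le C(b_j-t).$ So (\ref{T}) gives
$\|E\|_\sigma\le C\sigma^{-1/2}\|g\|_\sigma.$ Since ${\cal R}D-g=(I-T)^{-1}W^{-1}E,$ it remains to take
$\sigma$ large enough. $\hfill\Box$

\medskip
In what follows, $\sigma$ is the number from Lemma~3.

\medskip
{\bf Theorem 1. }{\it Let $m\ge1,$ $\nu\in\{0,1\}$ and $0\le a_1<\ldots<a_m<\pi$ be arbitrary. If the problems
${\cal L}_k(q)$ and ${\cal L}_k(\tilde q)$ have the same spectrum for each $k=\overline{0,m},$ then
$q_j=\tilde q_j$ a.e. for all $j=\overline{1,m}.$}

\medskip
{\it Proof.} Choose $R$ so that $q,\tilde q\in{\cal B}_R.$ By Corollary~1, $d_k=\tilde d_k$ for all $k,$ and
hence $D=0.$ Then (\ref{key}) reads $\|g\|_\sigma\le\|g\|_\sigma/2,$ i.e. $g=0.$ $\hfill\Box$

\medskip
The delays themselves need not be known.

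\medskip
{\bf Corollary 2. }{\it Among all equations of the form (\ref{1}) with at most $m$ terms in the sum, each having
a non-zero potential, the $2m+1$ spectra corresponding to the conditions $y^{(\nu)}(0)=U_k(y)=0,$
$k=\overline{0,2m},$ determine the number of terms, the delays and the potentials.}

\medskip
{\it Proof.} By adding zero potentials, any two such equations can be written with a common set of at most $2m$
delays. Now apply Theorem~1. $\hfill\Box$

\medskip
Lemma~3 also gives a procedure for solving Inverse Problem~1, which needs no initial guess. Let $\Pi$ be the
nearest-point projection, in the norm $\|\cdot\|_\sigma,$ onto the closed convex set $S{\cal B}_R.$

\medskip
{\bf Theorem 2. }{\it Let the spectra of some $q\in{\cal B}_R$ be given. Construct $d_k$ by Corollary~1, put
$q^0=0,$ and define $q^{n+1}\in{\cal B}_R$ by the formula
$$
Sq^{n+1}=\Pi\big(Sq^n+{\cal R}D^n\big),\quad n\ge0,
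$$
where $D^n$ is the vector (\ref{D}) for $\tilde q=q^n.$ Then $\|q^n-q\|\le Re^{\sigma\pi}2^{-n}.$}

\medskip
{\it Proof.} The map $\Pi$ does not increase distances and fixes $Sq.$ Therefore, by (\ref{key}),
$$
\|S(q^{n+1}-q)\|_\sigma\le\|{\cal R}D^n-S(q-q^n)\|_\sigma\le\frac12\|S(q^n-q)\|_\sigma.
$$
It remains to use the inequalities $\|q\|\le\|Sq\|_\sigma\le e^{\sigma\pi}\|q\|.$ $\hfill\Box$

\medskip
{\bf Theorem 3. }{\it For all $q,\tilde q\in{\cal B}_R$ and any numbering of the eigenvalues,
\begin{equation}\label{stab}
\|q-\tilde q\|\le C\sum_{k=0}^m\Big(\sum_{n=1}^\infty|\lambda_{n,k}-\tilde\lambda_{n,k}|^2\Big)^{1/2},
\end{equation}
where $C$ depends only on $m,$ $R$ and $\delta.$ For $m=1,$ it is independent of $a\in[0,\pi).$}

\medskip
{\it Proof.} Denote the sum over $k$ in (\ref{stab}) by $\varepsilon.$ If $\varepsilon>1$ (including
$\varepsilon=\infty),$ then $\|q-\tilde q\|\le2R\varepsilon.$ So let $\varepsilon\le1.$ Fix $k,$ write
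$\tilde\lambda_{n,k}=-z_n^2$ as in Corollary~1, and put
$$
c_n=\lambda_{n,k}-\tilde\lambda_{n,k},\qquad
\zeta_n(\kappa)=\frac{c_n}{\kappa^2-z_n^2}=\frac{c_n}{2\kappa}\Big(\frac1{\kappa-z_n}+\frac1{\kappa+z_n}\Big).
$$
For ${\rm Re}\,\kappa\ge\sigma\ge\sigma_1+1,$ relations (\ref{zeros}) give $\sum_n|\kappa\pm z_n|^{-2}\le C.$
Hence $\sum_n|\zeta_n(\kappa)|\le C\varepsilon/|\kappa|.$ By Hadamard's theorem, $d_k/\tilde d_k$ is a constant
multiple of $\prod_n(1+\zeta_n).$ Both functions tend to $1$ as $\kappa\to+\infty,$ so they coincide. Thus,
\begin{equation}\label{prod}
\Big|\frac{d_k(\kappa)}{\tilde d_k(\kappa)}-1-\sum_n\zeta_n(\kappa)\Big|
\le C\Big(\sum_n|\zeta_n(\kappa)|\Big)^2\le\frac{C\varepsilon^2}{|\kappa|^2}.
\end{equation}

Let us show that, on the line $\kappa=\sigma+i\tau,$
\begin{equation}\label{bes}
\Big\|\sum_n\frac{c_n}{\kappa\pm z_n}\Big\|_{L_2({\mathbb R})}\le C\varepsilon.
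\end{equation}
Let $l_n$ be the integer part of $\pm{\rm Im}\,z_n.$ By (\ref{zeros}), each integer occurs among the $l_n$ at
most $C$ times, and
$$
\Big|\frac1{\kappa\pm z_n}-\frac1{1+i(\tau+l_n)}\Big|\le Cw_n(\tau),\qquad w_n(\tau)=\frac1{1+(\tau+l_n)^2}.
$$
Since $\sum_nw_n\le C,$ we have $(\sum_n|c_n|w_n)^2\le C\sum_n|c_n|^2w_n,$ and the integral of this expression
does not exceed $C\varepsilon^2.$ The sum $\sum_nc_n(1+i(\tau+l_n))^{-1}$ is the Fourier transform of the
function $e^{-t}\sum_nc_ne^{-il_nt}$ on $t>0,$ whose $L_2$-norm is at most $C\varepsilon$ by Parseval's
equality. This proves (\ref{bes}).

On the same line, $|\tilde d_k|\le C.$ So (\ref{prod}) and (\ref{bes}) give
$\|\kappa(d_k-\tilde d_k)\|_{L_2({\mathbb R})}\le C\varepsilon$ for $k=\overline{0,m}.$ By (\ref{phi}) and
(\ref{D}), we get $\|D_k\|_{L_2({\mathbb R})}\le C\varepsilon.$ Finally, (\ref{key}) and (\ref{pl}) yield
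$\|q-\tilde q\|\le\|g\|_\sigma\le2\|{\cal R}D\|_\sigma\le C\varepsilon.$ $\hfill\Box$

\medskip
We conclude by showing that, for one delay, neither spectrum can be removed from Theorem~1. In part (iii), we
use a device of Djuri\'c and Buterin \cite{DB1,DB3}: one piece of the potential is scaled so that a certain
integral operator acquires a prescribed eigenvalue, and the eigenfunction supplies another piece.

\medskip
{\bf Proposition 1. }{\it Let $m=\nu=1.$

(i) For any $a\in(0,\pi),$ the spectrum of ${\cal L}_0(q)$ alone does not determine $q.$

(ii) For $a\in[\pi/2,\pi),$ the spectrum of ${\cal L}_1(q)$ alone determines $q.$

(iii) If $a\in(\pi/3,\pi/2)$ and $a/\pi$ is irrational, then the spectrum of ${\cal L}_1(q)$ alone does not
determine~$q.$}

\medskip
{\it Proof.} Write $\lambda=\rho^2.$ For (i), let $q$ be supported in an interval of length at most
$\min\{a,\pi-a\}$ centred at $(\pi+a)/2.$ Then $\varphi(t-a,\lambda)=\cos\rho(t-a)$ for $t$ in this interval,
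and
$$
\Delta_0(\lambda)=\cos\rho\pi+\frac1{2\rho}\int\limits_a^\pi q(t)\big(\sin\rho(\pi-a)+\sin\rho(\pi+a-2t)\big)\,dt.
$$
If $q$ has zero mean and is even about the centre, then $\Delta_0(\lambda)=\cos\rho\pi,$ as for the zero
potential.

Now let $a>\pi/3.$ Put $b=\pi-a,$ $d=b-a<a$ and $g(\xi)=q(\xi+a).$ Iterating (\ref{volt}) once and integrating,
we obtain the exact formula
\begin{equation}\label{quad}
\lambda\Delta_1(\lambda)=\rho\sin\rho\pi+\ell(g)+Q(g,g),\qquad
\ell(f)=\int\limits_0^bf(\xi)\cos\rho\xi\,\big(1-\cos\rho(b-\xi)\big)\,d\xi.
\end{equation}
Here $Q=0$ for $a\ge\pi/2,$ while for $a<\pi/2$
$$
Q(f,h)=\int\limits_0^dh(a+s)\big(1-\cos\rho(d-s)\big)\,ds\int\limits_0^sf(\eta)\cos\rho\eta\,
\frac{\sin\rho(s-\eta)}\rho\,d\eta.
$$
Define the operator $J$ in $L_2(0,b)$ by
$$
Jf(t)=\frac14f\Big(\frac{b-t}2\Big)+\frac14f\Big(\frac{b+t}2\Big).
$$
Then $\|J\|\le1/2$ and $\int_0^bJf\,dt=\frac12\int_0^bf\,dt.$ Using
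$2\cos\rho\xi\cos\rho(b-\xi)=\cos\rho b+\cos\rho(b-2\xi),$ we get
\begin{equation}\label{lin}
\ell(f)=\int\limits_0^b(I-J)f(t)\,(\cos\rho t-\cos\rho b)\,dt.
\end{equation}
If $\ell(f)\equiv0,$ then the Riemann--Lebesgue lemma shows that $(I-J)f$ has zero mean. Hence its cosine
transform vanishes, and $f=0.$ This proves (ii).

We turn to (iii). For $0<\eta<s,$ we have
$$
\cos\rho\eta\,\frac{\sin\rho(s-\eta)}\rho=\int\limits_0^\infty e(t,s,\eta)\cos\rho t\,dt,\qquad
e(t,s,\eta)=\frac{{\bf 1}_{t<s}+{\rm sgn}(s-2\eta)\,{\bf 1}_{t<|s-2\eta|}}2.
$$
Note that $0\le e\le1,$ and $e=0$ for $t>s.$ Let $0<\epsilon<d/2,$ let $\chi$ be the indicator of
$(a,a+\epsilon),$ and let $P$ be the restriction to $(0,\epsilon).$ Then
\begin{equation}\label{QB}
Q(f,\chi)=\int\limits_0^b(A_0-A_1)Pf(t)\cos\rho t\,dt,
\end{equation}
where the operators $A_0,A_1:L_2(0,\epsilon)\to L_2(0,b)$ are given by
$$
A_0v(t)=\int\limits_0^\epsilon ds\int\limits_0^se(t,s,\eta)v(\eta)\,d\eta,\qquad
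A_1v(t)=\frac12\int\limits_0^\epsilon ds\int\limits_0^se(|t-d+s|,s,\eta)v(\eta)\,d\eta.
$$
The functions $A_0v$ and $A_1v$ are supported in $[0,\epsilon]$ and $[d-2\epsilon,d],$ respectively. The
Hilbert--Schmidt norms of both operators are at most $2\epsilon^2.$ We claim that, for small $\epsilon,$ the
compact operator
$$
K_\epsilon=P(I-J)^{-1}(A_0-A_1)=\sum_{n=0}^\infty PJ^n(A_0-A_1)
$$
has a non-zero eigenvalue.

Indeed, $J$ moves supports by the map $\theta(\xi)=|b-2\xi|.$ We have $\theta^n(0)=b$ for $n\ge1.$ Since $d/b$
is irrational, we also have $\theta^n(d)\ne0$ for $n\ge0.$ Thus, for any $N$ and all sufficiently small
$\epsilon,$ the operators $PJ^nA_0,$ $1\le n\le N,$ and $PJ^nA_1,$ $0\le n\le N,$ vanish. As $\|J\|\le1/2,$
this gives $\|K_\epsilon-PA_0\|=o(\epsilon^2).$

The dilation $t\to\epsilon t$ turns $\epsilon^{-2}PA_0$ into the fixed compact operator $K$ in $L_2(0,1)$ with
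the kernel $\int_\eta^1e(t,s,\eta)\,ds\ge0.$ For $t,\eta<1/4$ and $s>1/2,$ we have $e\ge1/2,$ so the kernel is
at least $1/4$ on $(0,1/4)^2.$ Hence $K^n{\bf 1}_{(0,1/4)}\ge16^{-n}{\bf 1}_{(0,1/4)},$ and $K$ has a positive
spectral radius. A non-zero eigenvalue of a compact operator persists under perturbations of small norm, so
the claim follows.

Let $K_\epsilon v=\mu v,$ where $\mu\ne0$ and $v\ne0.$ Put
$$
f=\mu^{-1}(I-J)^{-1}(A_0-A_1)v,\qquad h=-\mu^{-1}\chi.
$$
Then $Pf=v,$ so $f\ne0,$ and (\ref{QB}) gives
$$
Q(f,h)=-\int\limits_0^b(I-J)f(t)\cos\rho t\,dt.
$$
By its definition, $Q$ vanishes at $\rho=0.$ Therefore $(I-J)f$ has zero mean, and (\ref{lin}) yields
$\ell(f)+Q(f,h)=0.$ Moreover, $Q(h,\cdot\,)=0,$ because $h=0$ on $(0,d).$ Thus, for $g=h+\alpha f$ with
$\alpha\in{\mathbb C},$ formula (\ref{quad}) becomes
$$
\lambda\Delta_1(\lambda)=\rho\sin\rho\pi+\ell(h)+\alpha^2Q(f,f).
$$
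So, for every $\alpha\ne0,$ the different potentials corresponding to $h+\alpha f$ and $h-\alpha f$ give the
same spectrum of ${\cal L}_1.$ $\hfill\Box$

\medskip
Thus, for one delay, the two spectra $\{\lambda_{n,0}\}_{n\ge1}$ and $\{\lambda_{n,1}\}_{n\ge1}$ determine every
potential {\it for every $a\in[0,\pi),$} including the range $(0,2\pi/5),$ where the classical pair
(\ref{two}) fails.

\begin{thebibliography}{99}

\bibitem{B} G. Borg, Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe, Acta Math. 78 (1946) 1--96.

\bibitem{FY01} G. Freiling, V. Yurko, Inverse Sturm--Liouville Problems and Their Applications, Nova Science
Publishers, New York, 2001.

\bibitem{BY19} S.A. Buterin, V.A. Yurko, An inverse spectral problem for Sturm--Liouville operators with a
large constant delay, Anal. Math. Phys. 9 (2019) 17--27.

\bibitem{BoY18} N. Bondarenko, V. Yurko, An inverse problem for Sturm--Liouville differential operators with
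deviating argument, Appl. Math. Lett. 83 (2018) 140--144.

\bibitem{PVV19} M. Pikula, V. Vladi\v{c}i\'c, B. Vojvodi\'c, Inverse spectral problems for Sturm--Liouville
operators with a constant delay less than half the length of the interval and Robin boundary conditions,
Results Math. 74 (2019), Art. 45.

\bibitem{FY12} G. Freiling, V.A. Yurko, Inverse problems for Sturm--Liouville differential operators with a
constant delay, Appl. Math. Lett. 25 (2012) 1999--2004.

\bibitem{DB1} N. Djuri\'c, S. Buterin, On an open question in recovering Sturm--Liouville-type operators with
delay, Appl. Math. Lett. 113 (2021) 106862.

\bibitem{DB2} N. Djuri\'c, S. Buterin, On non-uniqueness of recovering Sturm--Liouville operators with delay,
Commun. Nonlinear Sci. Numer. Simul. 102 (2021) 105900.

\bibitem{DB3} N. Djuri\'c, S. Buterin, Iso-bispectral potentials for Sturm--Liouville-type operators with small
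delay, Nonlinear Anal. Real World Appl. 63 (2022) 103390.

\bibitem{BMS} S.A. Buterin, M.A. Malyugina, C.-T. Shieh, An inverse spectral problem for second-order
functional-differential pencils with two delays, Appl. Math. Comput. 411 (2021) 126475; arXiv:2010.14238.

\bibitem{VPVC} B. Vojvodi\'c, M. Pikula, V. Vladi\v{c}i\'c, F.A. \c{C}etinkaya, Inverse problems for
differential operators with two delays larger than half the length of the interval and Dirichlet conditions,
Turk. J. Math. 44 (2020) 900--905.

\bibitem{VDV} B. Vojvodi\'c, N. Djuri\'c, V. Vladi\v{c}i\'c, On recovering Dirac operators with two delays,
arXiv:2308.08439.

\bibitem{Pol} D.M. Polyakov, Uniqueness and two-sided local stability for partial inverse spectral problems of
perturbed linear operators, arXiv:2612.17094.

\bibitem{YY} V. Yurko, C.-F. Yang, Recovering differential operators with nonlocal boundary conditions,
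arXiv:1410.2017.

\bibitem{SS} A.M. Savchuk, A.A. Shkalikov, Inverse problems for Sturm--Liouville operators with potentials in
Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010) 270--285.

\bibitem{BK} A.L. Bukhgeim, M.V. Klibanov, Global uniqueness of a class of multidimensional inverse problems,
Soviet Math. Dokl. 24 (1981) 244--247.

\bibitem{BBE} L. Baudouin, M. de Buhan, S. Ervedoza, Global Carleman estimates for waves and applications,
Comm. Partial Differential Equations 38 (2013) 823--859.

\end{thebibliography}

\end{document}
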